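# Small Zeros of Quadratic Forms with Linear Conditions: a Short Proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** A theorem of L. Fukshansky bounds the height of a zero of a quadratic form over a number field at which $M$ given linear forms do not vanish. We derive it, with its explicit constant, directly from Minkowski's theorem on successive minima. One extremal choice removes all degenerate configurations. After that, a smallest zero or a single reflection of it is the required point.

**§1. Introduction and notation.** Let $K$ be a number field, let $N\ge 1$, and let
$$F(\mathbf X,\mathbf Y)=\sum_{i,j=0}^N f_{ij}X_iY_j,\qquad f_{ij}=f_{ji}\in K,$$
be nonzero. Put $F(\mathbf X)=F(\mathbf X,\mathbf X)$. For $K=\mathbb Q$, Cassels [1] proved that an isotropic $F$ has a nontrivial zero of height $\ll_N H(F)^{N/2}$. Masser [9] obtained the exponent $(N+1)/2$ for zeros off the hyperplane $X_0=0$. Fukshansky [7] extended this to any $K$ and any $M$ hyperplanes. His proof starts from Vaaler's version [11] of Cassels' theorem. It treats one hyperplane by eliminating a variable and, for singular zeros, by induction on $N$. An induction on $M$ follows.

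Dietmann [6] made the exponent independent of $M$. Chan, Fukshansky and Henshaw [4] replaced the hyperplanes by varieties, using maximal totally isotropic subspaces of small height. Gaudron and Rémond, as part of their theory of adelic quadratic spaces, reached an exponent at most $(N+1)/2$ in that generality ([8, Theorem 7.1], as quoted in [3, Theorem 1.1]).

Our aim is a simpler proof of Fukshansky's theorem. We assume no result on small zeros or small isotropic subspaces, and no form of Siegel's lemma. There is no induction on $M$, and the rank and the radical of $F$ never appear. Apart from basic algebraic number theory, we use only Minkowski's second theorem and Northcott's theorem that $\mathbb P^N(K)$ has finitely many points of bounded height.

We keep the normalizations of [7]. Let $d$, $O_K$ and $\Delta_K$ be the degree, ring of integers and discriminant of $K$. A place $v$ has completion $K_v$ and local degree $d_v$, and $|\ |_v$ is the $(d_v/d)$-th power of the absolute value extending the usual real or $p$-adic one. For $v\mid\infty$, let $\|\ \|_v$ be the ordinary Euclidean length on $K_v^{N+1}$. Put
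$$H_v(\mathbf x)=\max_i|x_i|_v,\qquad H(\mathbf x)=\prod_vH_v(\mathbf x),\qquad \mathcal H(\mathbf x)=\prod_{v\nmid\infty}H_v(\mathbf x)\prod_{v\mid\infty}\|\mathbf x\|_v^{d_v/d}.$$
By the product formula both heights are invariant under scaling, and $1\le H(\mathbf x)\le\mathcal H(\mathbf x)$ for $\mathbf x\ne\mathbf 0$. The heights of a form are those of its vector of coefficients, which for $F$ is $(f_{ij})$.

For $j\ge1$, let $r_v(j)=\pi^{-1/2}\Gamma(j/2+1)^{1/j}$ at real places and $r_v(j)=(2\pi)^{-1/2}\Gamma(j+1)^{1/2j}$ at complex places. Set
$$C_K(j)=2|\Delta_K|^{1/2d}\prod_{v\mid\infty}r_v(j)^{d_v/d},\qquad A_K(j)=\{8(j+1)\}^{j/2}|\Delta_K|^{1/2d}C_K(j)^j.\tag{1.1}$$
This $A_K(j)$ is the constant (1.2) of [7]. Since $\log\Gamma$ is convex, $r_v(j)$ increases with $j$. Hence $C_K(j)$ increases with $j$, $C_K(j)^2\ge2/\pi$, and $A_K(j)\ge1$.

**Theorem 1.1** (Fukshansky). *Let $L_1,\dots,L_M$ be linear forms over $K$, where $M\ge1$. If $F$ has a zero in $K^{N+1}$ at which no $L_i$ vanishes, then it has such a zero $\mathbf u$ satisfying all three of*
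$$H(\mathbf u)\le B_K(N,M)\,H(F)^{\frac{N+2M}{2}+(M-1)(N+2)},\tag{1.2}$$
$$H(\mathbf u)\le B_K(N,M)\,H(F)^{\frac{N+1}{2}+(M-1)(N+2)}\prod_{i=1}^MH(L_i)^{\frac{(2M-1)N}{M}},\tag{1.3}$$
$$H(\mathbf u)\le B_K(N,M)\,H(F)^{\frac{2N+2M+1}{4}+(M-1)(N+2)}\prod_{i=1}^MH(L_i)^{\frac{(2M-1)N}{2M}},\tag{1.4}$$
*with*
$$B_K(N,M)=\tfrac1{192}(N+1)^2A_K(N)\{486(N+1)^6A_K(N)^2\}^{M-1}(M+2)!\,\{(M+3)!\}^2.$$

All three inequalities will follow from the stronger bound
$$H(\mathbf u)\le4N^2M^4A_K(N)\,H(F)^{(N+1)/2}.\tag{1.5}$$

In §2 we make as many coordinates of a solution as possible into small integers. This leaves a subspace with no totally isotropic plane, and it is the step that shortens the proof. It develops Masser's device of removing a coordinate by moving along a singular zero (see [7, Proposition 2.4]). In §3 we prove two estimates by known methods. The reflection of a smallest zero is due to Cassels [1], and its treatment by the geometry of numbers follows Davenport [5], Schulze-Pillot [10] and Vaaler [11], [12]. In §4 we prove (1.5) for any hypersurface of degree $M$ and deduce Theorem 1.1. There we substitute the reflection into the equation of the hypersurface, as Dietmann [6] does (see also [3, Lemma 4.1]). The exponent in (1.5) is already in [8]; what is offered here is the proof.

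**§2. A subspace without totally isotropic planes.** Let $P\in K[X_0,\dots,X_N]$ be homogeneous of degree $M\ge1$. Call $\mathbf t\in K^{N+1}$ *admissible* if $F(\mathbf t)=0$ and $P(\mathbf t)\ne0$, and assume that such a point exists. After permuting the coordinates and scaling, there is one with $t_0=1$.

Among the admissible points with $t_0=1$, fix $\mathbf t$ for which the set
$$I=\{\,i: t_i\in\{0,1,\dots,M\}\,\}$$
is as large as possible. Note that $0\in I$. With $\mathbf e_0,\dots,\mathbf e_N$ the standard basis, put
$$\mathbf a=\sum_{i\in I}t_i\mathbf e_i,\qquad V=K\mathbf a\oplus\bigoplus_{j\notin I}K\mathbf e_j,\qquad \dim V=n+1.$$
Then $\mathbf t\in V$ and $0\le n\le N$. The integer vector $\mathbf a$ has $a_0=1$, so $\mathcal H(\mathbf a)$ is its Euclidean length $\|\mathbf a\|$, and
$$1\le\|\mathbf a\|^2\le(N+1)M^2.\tag{2.1}$$

**Lemma 2.1.**

1. *If $\mathbf z\in V$ and $F(\mathbf z)=F(\mathbf z,\mathbf t)=0$, then $\mathbf z\in K\mathbf t$.*
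2. *$F$ does not vanish identically on any two-dimensional subspace of $V$.*

*Proof.* (1) Replacing $\mathbf z$ by $\mathbf z-z_0\mathbf t$, we may assume that $z_i=0$ for all $i\in I$. Suppose that $\mathbf z\neq\mathbf 0$, and scale it so that $z_k=1$ for some $k\notin I$. For each $s\in K$, the point $\mathbf t+(s-t_k)\mathbf z$ is a zero of $F$. It agrees with $\mathbf t$ on $I$, and its $k$-th coordinate is $s$. The value of $P$ there is a polynomial in $s$ of degree at most $M$, nonzero at $s=t_k$. It is therefore nonzero at some $s\in\{0,\dots,M\}$, contrary to the maximality of $I$.

(2) Such a subspace $U$ would contain some $\mathbf z\ne\mathbf 0$ with $F(\mathbf z,\mathbf t)=0$, so $\mathbf t\in U$ by (1). Then (1) would apply to every vector of $U$, giving $U\subseteq K\mathbf t$. $\square$

**§3. Reflections and points close to a line.** Assume that $n\ge1$, and let $\mathbf 0\ne\mathbf x\in V$ be a zero of $F$. Put
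$$\Lambda=V\cap O_K^{N+1}=O_K\mathbf a\oplus\bigoplus_{j\notin I}O_K\mathbf e_j,\qquad R=3(N+1)H(F).$$
For $\mathbf y\in V$ define
$$\varphi(\mathbf y)=F(\mathbf y)\mathbf x-2F(\mathbf x,\mathbf y)\mathbf y,\qquad \delta(\mathbf y)=\max_{v\mid\infty}\ \min_{c\in K_v}\|\mathbf y-c\mathbf x\|_v.$$
Thus $\varphi(\mathbf y)\in V$, and $\delta$ measures the distance to the line through $\mathbf x$. Expanding, we find for every scalar $c$ that
$$F(\varphi(\mathbf y))=0,\qquad\varphi(\mathbf y-c\mathbf x)=\varphi(\mathbf y).\tag{3.1}$$

**Lemma 3.1.** *If $\mathbf y\in\Lambda$, then $\mathcal H(\varphi(\mathbf y))\le R\,\delta(\mathbf y)^2\,\mathcal H(\mathbf x)$.*

*Proof.* For $v\nmid\infty$ we have $H_v(\varphi(\mathbf y))\le H_v(F)H_v(\mathbf x)$, since $\mathbf y$ is integral. For $v\mid\infty$, Cauchy's inequality gives
$$|F(\mathbf w,\mathbf z)|\le(N+1)H_v(F)^{d/d_v}\|\mathbf w\|_v\|\mathbf z\|_v\qquad(\mathbf w,\mathbf z\in K_v^{N+1}).$$
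By (3.1) we may compute $\varphi(\mathbf y)$ from a vector $\mathbf y-c\mathbf x$ of length at most $\delta(\mathbf y)$. Hence
$$\|\varphi(\mathbf y)\|_v\le3(N+1)H_v(F)^{d/d_v}\,\delta(\mathbf y)^2\,\|\mathbf x\|_v.$$
Raise this to the power $d_v/d$ and multiply over all places. $\square$

Minkowski's second theorem [2, Chapter VIII] concerns a full lattice $\Lambda'$ in an $m$-dimensional Euclidean space and a norm with unit ball $B$. It states that the successive minima satisfy $\mu_1\cdots\mu_m\operatorname{vol}(B)\le2^m\det\Lambda'$.

**Lemma 3.2.** *Suppose that $\delta(\mathbf y)\ge\mu>0$ for all $\mathbf y\in\Lambda\setminus K\mathbf x$. Then $V$ has a basis $\mathbf x,\mathbf y_1,\dots,\mathbf y_n$ with all $\mathbf y_i\in\Lambda$, such that $\lambda=\max_i\delta(\mathbf y_i)$ satisfies*
$$\mu\le\lambda\le\|\mathbf a\|,\qquad \mu^{n-1}\lambda\,\mathcal H(\mathbf x)\le C_K(n)^n\|\mathbf a\|.$$

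*Proof.* Embed $K^{N+1}$ in $\prod_{v\mid\infty}K_v^{N+1}$, with squared length $\sum_v d_v\|\cdot\|_v^2$. Orthogonality in this proof refers to this Euclidean structure. With the same normalization, a fractional ideal $\mathfrak b\subset\prod_{v\mid\infty}K_v$ has determinant $|\Delta_K|^{1/2}\mathrm N(\mathfrak b)$.

For $\mathbf 0\ne\mathbf w\in K^{N+1}$ we have $K\mathbf w\cap O_K^{N+1}=\mathfrak b\mathbf w$, where $\mathfrak b^{-1}$ is generated by the coordinates of $\mathbf w$. Here $\mathrm N(\mathfrak b)=\prod_{v\nmid\infty}H_v(\mathbf w)^d$, and multiplication by $\mathbf w$ scales volume by $\prod_{v\mid\infty}\|\mathbf w\|_v^{d_v}$. So this lattice has determinant $|\Delta_K|^{1/2}\mathcal H(\mathbf w)^d$. As the sum defining $\Lambda$ is orthogonal, we get
$$\det\Lambda=|\Delta_K|^{(n+1)/2}\|\mathbf a\|^d,\qquad\det(\Lambda\cap K\mathbf x)=|\Delta_K|^{1/2}\mathcal H(\mathbf x)^d.$$

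Project $\Lambda$ orthogonally along $\prod_{v\mid\infty}K_v\mathbf x$. The image is a lattice $\Lambda'$ of rank $dn$, whose determinant is the quotient of these two. On its span, $\delta$ induces the norm whose unit ball is the product of the unit balls of $n$-dimensional spaces over the fields $K_v$. A real factor has volume $\pi^{n/2}/\Gamma(n/2+1)$, and a complex factor has volume $(2\pi)^n/n!$. In both cases this is $r_v(n)^{-nd_v}$. Minkowski's theorem now gives
$$\mu_1\cdots\mu_{dn}\le\left\{C_K(n)^n\|\mathbf a\|/\mathcal H(\mathbf x)\right\}^d.\tag{3.2}$$

Choose the basis with $\lambda$ least, which is possible because $\Lambda'$ is discrete. Clearly $\lambda\ge\mu$. Some $n$ of the vectors $\mathbf a$, $\mathbf e_j$ ($j\notin I$) complete $\mathbf x$ to a basis, so $\lambda\le\|\mathbf a\|$. A proper $K$-subspace of $V/K\mathbf x$ has dimension at most $d(n-1)$ over $\mathbb Q$. Hence independent vectors attaining the first $d(n-1)+1$ minima span $V/K\mathbf x$ over $K$, and $\lambda\le\mu_{d(n-1)+1}$. Since also $\mu\le\mu_1$, the left side of (3.2) is at least $(\mu^{n-1}\lambda)^d$. $\square$

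**§4. Proof of Theorem 1.1.** We first treat the general polynomial $P$ of §2.

**Theorem 4.1.** *Let $P$ be homogeneous of degree $M\ge1$ over $K$. If $F$ has a zero in $K^{N+1}$ at which $P$ does not vanish, then it has such a zero $\mathbf u$ satisfying (1.5).*

*Proof.* Take $\mathbf t$, $\mathbf a$ and $V$ as in §2. If $n=0$, then $\mathbf t=\mathbf a$ has height at most $M$, and we take $\mathbf u=\mathbf t$. So let $n\ge1$. By Northcott's theorem we can choose a zero $\mathbf 0\ne\mathbf x\in V$ of $F$ with $\mathcal H(\mathbf x)$ least.

Let $\mathbf y\in\Lambda\setminus K\mathbf x$. Then $\varphi(\mathbf y)\ne\mathbf 0$, for otherwise $F(\mathbf y)=F(\mathbf x,\mathbf y)=0$, contrary to Lemma 2.1(2). Hence $\mathcal H(\varphi(\mathbf y))\ge\mathcal H(\mathbf x)$, and Lemma 3.1 gives $\delta(\mathbf y)\ge R^{-1/2}$. We may therefore apply Lemma 3.2 with $\mu=R^{-1/2}$. It provides $\mathbf y_1,\dots,\mathbf y_n$ and $\lambda$ with
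$$R^{-1/2}\le\lambda\le\|\mathbf a\|,\qquad\lambda\,\mathcal H(\mathbf x)\le C_K(N)^NR^{(N-1)/2}\|\mathbf a\|.\tag{4.1}$$
Here we have replaced $n$ by $N$, using $C_K(n)\le C_K(N)$ and $C_K(N)^2R\ge1$.

We claim that some admissible $\mathbf u$ satisfies
$$\mathcal H(\mathbf u)\le R\,(NM\lambda)^2\,\mathcal H(\mathbf x).\tag{4.2}$$
If $\mathbf x\in K\mathbf t$, then $\mathbf u=\mathbf x$ will do, since $R\lambda^2\ge1$. Otherwise $F(\mathbf x,\mathbf t)\ne0$ by Lemma 2.1(1), so the point
$$\varphi(\mathbf t)=-2F(\mathbf x,\mathbf t)\,\mathbf t$$
is admissible. Modulo $K\mathbf x$, the vector $\mathbf t$ is a linear combination of the $\mathbf y_i$. By (3.1), the polynomial
$$Q(Z_1,\dots,Z_n)=P\bigl(\varphi(Z_1\mathbf y_1+\dots+Z_n\mathbf y_n)\bigr)$$
is therefore nonzero. Its degree is at most $2M$. So we can give its variables, one at a time, values $z_i$ among the $2M+1$ integers $-M,\dots,M$ while keeping it nonzero. Then $\mathbf y=\sum z_i\mathbf y_i$ lies in $\Lambda$, the point $\mathbf u=\varphi(\mathbf y)$ is admissible, and $\delta(\mathbf y)\le NM\lambda$. Lemma 3.1 gives (4.2).

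In (4.2), bound one factor $\lambda$ by $\|\mathbf a\|$ and the remaining $\lambda\mathcal H(\mathbf x)$ by (4.1). With (2.1) and (1.1), this yields
$$\begin{aligned}H(\mathbf u)&\le N^2M^2\|\mathbf a\|^2\,C_K(N)^NR^{(N+1)/2}\\&\le\left\{3(N+1)^3(3/8)^N\right\}^{1/2}N^2M^4A_K(N)\,H(F)^{(N+1)/2}.\end{aligned}$$
The quantity in braces is $9$ for $N=1$ and $729/64$ for $N=2$, and it decreases afterwards. It is thus less than $16$, which proves (1.5). $\square$

Theorem 1.1 follows on taking $P=L_1\cdots L_M$. Indeed, $(M+2)!\,\{(M+3)!\}^2\ge18\cdot192$, $A_K(N)\ge1$ and $M^4\le16^{M-1}$, so
$$B_K(N,M)\ge18(N+1)^2\,486^{M-1}A_K(N)\ge4N^2M^4A_K(N).$$
Moreover $H(F)\ge1$ and $H(L_i)\ge1$, and the exponent of $H(F)$ in each of (1.2), (1.3) and (1.4) is at least $(N+1)/2$. So (1.5) implies all three. $\square$

*Remark.* We may scale $\mathbf u$ so that it lies in $O_K^{N+1}$. We may instead scale it so that one coordinate is $1$. In that case (1.5) also bounds the inhomogeneous height $\prod_v\max\{1,H_v(\mathbf u)\}$ used in [7, Theorem 4.1].
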